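# Corner transfer matrices beyond integrability: spectrum and truncation on the square lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** The invariant boundary conditions of a two-dimensional Markov process are built from half-strip and corner operators of infinite dimension. In computations these operators are truncated to small matrices, with a success that has been explained mainly for solvable models. We prove that, for every positive face weight with exponential weak mixing, a corner transfer matrix of any size has approximations of rank $\chi$ with entrywise relative error $\exp(-c\log^2\chi)$. For weights that are positive definite along a diagonal, we prove a matching lower bound on the spectrum. This establishes, up to the value of the constant, the universal law predicted by Okunishi, Hieida and Akutsu, for instance for the Ising model in a magnetic field. We deduce that invariant boundary weights have $\chi$-dimensional matrix product representations with the same error per boundary edge. The method also reaches critical points. For the Potts models with $2$, $3$ and $4$ states, at every temperature, it gives upper bounds of the Calabrese–Cardy form on all Rényi entropies of the Perron–Frobenius vector of the transfer matrix.

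## 1. Introduction

### 1.1 Context and overview

In dimension one, the invariant boundary conditions of a Markov process are the Perron–Frobenius vectors of a finite matrix. On the square lattice, Simon [25] describes invariant boundary weights as traces of products of operators attached to the half-strips and the four corners that surround a rectangle. He calls such a product a rectangular operator product environment representation (ROPErep). The corner elements are essentially Baxter's corner transfer matrices [5]. In general, all these operators have infinite dimension.

In practice they are replaced by $\chi\times\chi$ matrices, as in Baxter's variational method [4] and in the corner transfer matrix renormalization group [19]. Small values of $\chi$ already give very accurate results. As observed in [25], this efficiency has only a heuristic explanation.

The heuristic is a precise prediction of Okunishi, Hieida and Akutsu [20]. From exact solutions and from numerical evidence in unsolved models, they conjectured that, away from criticality, the $k$-th eigenvalue of a corner transfer matrix always behaves as
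$$\exp(-\mathrm{const}\cdot\log^2k).\tag{1.1}$$
At a critical point, conformal field theory predicts the same shape for a system of size $n$, with a constant of order $1/\log n$ [10, 11].

The present work proves (1.1), up to the constant, for a large class of non-integrable models, and deduces the accuracy of finite-dimensional ROPEreps. It also proves the predicted upper bound for critical and near-critical Potts models. Neither a Yang–Baxter equation nor a small parameter is needed.

### 1.2 The argument in a nutshell

In dimension one, Birkhoff [8] controls the spectral gap of a positive matrix by its projective diameter. A corner has more structure than a single matrix: for every $N$, it can be cut into $N$ thin wedges, and its matrix is then a product of $N$ positive matrices.

At distance $r$ from the apex, a wedge has width $r/N$. Suppose that the influence across a corridor of width $w$ is $\beta(w)$ per unit length. The projective diameter of a wedge is then about
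$$\sum_r\beta(r/N)\simeq N\Sigma,\qquad \Sigma=\sum_{w\le n}\beta(w).$$
We show that a product of $N$ matrices of diameter $J$ has approximations of rank $k$ with relative error $(e^{8J}/k)^{N/4}$. Choosing $N$ proportional to $\log k/\Sigma$ gives the error $\exp(-c\log^2k/\Sigma)$. The rank $\chi$ needed for a relative error $\varepsilon$ is therefore as follows.

| Regime | $\Sigma$ | $\log\chi$, up to a constant |
|---|---|---|
| weak mixing | $O(1)$ | $1+\sqrt{\log(1/\varepsilon)}$ |
| Potts, above $T_c$ | $O(\log\xi)$ | $\log\xi+\sqrt{\log\xi\,\log(1/\varepsilon)}$ |
| Potts, at $T_c$ | $O(\log n)$ | $\log n+\sqrt{\log n\,\log(1/\varepsilon)}$ |

### 1.3 A map of the paper

Section 2 is linear algebra. Section 3 contains the geometric decomposition, valid for every positive weight. Section 4 treats mixing weights, and Section 5 builds their finite-dimensional ROPEreps. Section 6 treats the Potts models. Section 7 lists what remains open.

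### 1.4 Relations with other approaches

*Solvable models.* For integrable weights, the corner spectrum is explicit and (1.1) reduces to a count of partitions [5, 20, 22]. We know of no earlier proof of (1.1) for a non-integrable model.

*Area laws.* A direct use of exponential mixing gives an error $\chi^{-c}$ at rank $\chi$. This is the mechanism of Grimmett, Osborne and Scudo [15] for the quantum Ising chain. For gapped quantum chains, Hastings [16] proved the area law, and Arad, Kitaev, Landau and Vazirani [3] obtained tails of order $\exp(-\log^{4/3}\chi)$, up to logarithmic corrections. These results need a gap and do not apply at criticality. Square-root gains of the kind found here also appear in [17] for thermal states of chains and in [27] for the enumeration of self-avoiding walks.

*Borrowed ideas.* Composing compact operators to improve the decay of singular values is classical [23], and is used in quantum field theory in [9]. The passage from weak mixing to bounds on ratios in two dimensions goes back to Martinelli, Olivieri and Schonmann [18] and to Alexander [2]. Lemmas 4.2 and 4.3 are short quantitative variants of it.

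### 1.5 Notations and theorems

As in [25], the variables live on the edges of $\mathbb Z^2$. They take values in a set $S$ with $q\ge2$ elements, and we fix a reference value $o\in S$. The face weight is a function $W(x_S,x_N,x_W,x_E)$, always **strictly positive**. We put $b=\log(\max W/\min W)$.

For a finite set $D$ of faces, $Z_D$ is the partition function, as a function of the values on $\partial D$. Changing one boundary value changes $Z_D$ by a factor at most $e^b$. Distances are $\ell^\infty$ distances between midpoints of edges.

The row-to-row transfer matrix on a ring of $L$ edges is $T_L$, and its Perron–Frobenius eigenvalue is $\lambda(L)$. We set $\Lambda=\lim_L\lambda(L)^{1/L}$. Singular values are written $s_1\ge s_2\ge\dots$, and eigenvalues are ordered by decreasing modulus. The positive constants $C,c$ may change from line to line.

- Theorem 1: truncation of corner elements, for any positive weight.
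- Theorem 2: the universal law (1.1).
- Theorem 3: finite-dimensional ROPEreps.
- Theorem 4: the Potts models at all temperatures.

## 2. Positive matrices and their long products

**Definition 2.1** (relative approximation numbers, projective diameter). For a matrix $M$ with non-negative entries, $\varepsilon_k(M)$ is the smallest $\varepsilon$ for which some matrix $\tilde M$ of rank at most $k$ satisfies $|M-\tilde M|\le\varepsilon M$ entrywise. If the entries are positive, we set
$$\Delta(M)=\max_{x,x',y,y'}\log\frac{M(x,y)M(x',y')}{M(x,y')M(x',y)}.$$

The following properties are immediate, for matrices with non-negative entries.

- **(a)** $\varepsilon_k(M'MM'')\le\varepsilon_k(M)\le1$. This covers submatrices and rescalings of rows and columns.
- **(b)** $\varepsilon_{mk}(M_1+\dots+M_m)\le\max_i\varepsilon_k(M_i)$.
- **(c)** $\|M-\tilde M\|\le\varepsilon\|M\|$ in both the operator norm and the Hilbert–Schmidt norm. In particular $s_{k+1}(M)\le\varepsilon_k(M)s_1(M)$.

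We use three published results. The first two are the inequalities of Horn–Hölder and of Weyl [7]:
$$\sum_js_j(Q_1\cdots Q_r)^{2/r}\le\prod_i\|Q_i\|_{\rm HS}^{2/r},\qquad\sum_j|\lambda_j(Q)|^\alpha\le\sum_js_j(Q)^\alpha\quad(\alpha>0).$$

The third is the *tensor train theorem* [21, Theorem 2.2], see also [26]. Let $\mathcal T(i_0,\dots,i_d)$ be an array. Suppose that, for each $t<d$, the matrix with rows $(i_0,\dots,i_t)$ and columns $(i_{t+1},\dots,i_d)$ is within Hilbert–Schmidt distance $\eta$ of a matrix of rank at most $k$. Then $\mathcal T$ is within distance $\sqrt d\,\eta$ of a matrix product $G_0(i_0)\cdots G_d(i_d)$ whose inner dimensions are at most $k$.

**Proposition 2.2** (long products). *Let $N\ge4$ and let $M_1,\dots,M_N$ be positive matrices with $\Delta(M_i)\le J$. Then*
$$\varepsilon_k(M_1\cdots M_N)\le\Big(\frac{e^{8J}}{k+1}\Big)^{N/4}.$$

*Proof.* Fix a row $x_0$ and a column $y_0$ of $M_i$, and put
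$$m_i(x,y)=e^J\,\frac{M_i(x,y)M_i(x_0,y_0)}{M_i(x,y_0)M_i(x_0,y)}\in[1,e^{2J}].$$
Then $M_i(x,y)=f_i(x)m_i(x,y)f_i'(y)$ with $f_i,f'_i>0$. Let $\nu_i$ be the probability measure proportional to $f_i'f_{i+1}$. Up to a rescaling of rows and columns, the product is
$$I(x,y)=\langle m_1(x,\cdot),\,Q\,m_N(\cdot,y)\rangle_{L^2(\nu_1)}\ge1.$$
Here $Q$ is the composition of the $N-2$ integral operators $L^2(\nu_i)\to L^2(\nu_{i-1})$ with kernels $m_i$, for $2\le i\le N-1$.

Each of these operators has Hilbert–Schmidt norm at most $e^{2J}$. Hence $\sum_js_j(Q)^{2/(N-2)}\le e^{4J}$, and
$$s_{k+1}(Q)\le e^{2J(N-2)}(k+1)^{-(N-2)/2}.$$
Replacing $Q$ by its best approximation of rank $k$ changes $I(x,y)$ by at most $e^{4J}s_{k+1}(Q)$. Since $I\ge1$ and $(N-2)/2\ge N/4$, the claim follows. ∎

**Lemma 2.3** (two forms of decay). *Let $\Sigma\ge1$ and $1\ge a_1\ge a_2\ge\dots\ge0$. The following statements are equivalent, up to a change of the constants that does not depend on $\Sigma$:*
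$$a_k\le\exp\Big(C\Sigma-\frac{c\log^2k}{\Sigma}\Big)\quad\text{for all }k\ge1,\tag{2.1}$$
$$\sum_ka_k^\alpha\le e^{C\Sigma/\alpha}\quad\text{for all }0<\alpha\le1.\tag{2.2}$$

*Proof.* The inequality $\alpha c\log^2k/\Sigma\ge2\log k-\Sigma/(\alpha c)$ shows that (2.1) implies (2.2). Conversely, (2.2) gives $ka_k^\alpha\le e^{C\Sigma/\alpha}$. If $\log k\ge2C\Sigma$, take $\alpha=2C\Sigma/\log k$ to get $a_k\le\exp(-\log^2k/(4C\Sigma))$. For smaller $k$, use $a_k\le1$. ∎

## 3. From crescents to corner elements

### 3.1 The geometry

Let $X_n$ be the partition function of the square $[0,n]^2$, seen as a matrix from one side to the three other sides. There are four such matrices. We describe the construction for the West side; the other cases follow by rotation.

Let $N\ge4$ and $m=8N$, and assume $n>2m$. Row $t$ consists of the faces between heights $t-1$ and $t$. For $m<t\le n-m$ and $0\le i\le2N$, put
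$$r(t)=\min(t,n+1-t),\qquad h_i(t)=\Big\lfloor\frac{i\,r(t)}{2N}\Big\rfloor.$$
Then $|h_i(t+1)-h_i(t)|\le1$ and $h_{i+1}(t)-h_i(t)\ge\lfloor r(t)/2N\rfloor\ge4$.

Let $\Gamma_i$ be the lattice path made of the vertical edges $\{h_i(t)\}\times[t-1,t]$ and of the horizontal edges that join them. These paths are disjoint, and $\Gamma_0$ lies on the West side. Let $P_i$ be the set of faces between $\Gamma_{i-1}$ and $\Gamma_i$.

For $1\le j\le N$, we call $D_j=P_{2j-1}\cup P_{2j}$ a *crescent*, and $\Gamma_{2j-1}$ its *middle curve*. Let $e$ be an edge of the middle curve, in row $t$ or at height $t$. It is at distance at least $r(t)/4N-2$ from the neighbouring curves, and at least $r(t)-m-1$ from the two ends of the crescent. Its distance $d(e)$ to the edges that are not interior to $D_j$ therefore satisfies
$$d(e)\ge\frac{r(t)}{4N}-5.\tag{3.1}$$

We view $Z_{D_j}$ as a positive matrix. Its rows are the configurations on $\partial D_j\cap\partial P_{2j-1}$ and its columns are those on $\partial D_j\cap\partial P_{2j}$.

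**Definition 3.1** (admissible number). A number $\Sigma\ge\max(1,\log q)$ is *admissible at size $n$* if $\Delta(Z_{D_j})\le\Sigma N$ for each of the four sides, each $4\le N<n/16$ and each $j$.

### 3.2 The truncation theorem

**Theorem 1** (truncation of corner elements). *If $\Sigma$ is admissible at size $n$, then for all $k\ge1$,*
$$\varepsilon_k(X_n)\le\exp\Big(82\,\Sigma-\frac{\log^2k}{1312\,\Sigma}\Big).$$

*Proof.* Put $N=\lfloor\log k/(82\Sigma)\rfloor$. If $N\le3$, the bound is at least $1$. If $N\ge4$ and $n\le16N$, the rank of $X_n$ is at most $q^n\le k$. So assume $4\le N<n/16$.

Let $\zeta$ denote the values on the $2(m+1)$ horizontal edges that close the crescents at heights $m$ and $n-m$, and on the $2m$ edges of the West side outside $\Gamma_0$. There are at most $q^{33N}$ choices of $\zeta$. Cutting along $\Gamma_0,\Gamma_2,\dots,\Gamma_{2N}$ gives
$$X_n=\sum_\zeta I^\zeta M_1^\zeta\cdots M_N^\zeta\,M^\zeta_{\rm rest}.$$
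The matrix $I^\zeta$ has entries $0$ or $1$: it checks that the West side agrees with $\zeta$ and restricts it to $\Gamma_0$. The matrix $M_j^\zeta$ is the submatrix of $Z_{D_j}$ determined by $\zeta$. The matrix $M^\zeta_{\rm rest}$ is the partition function of the remaining faces.

Apply (a), (b) and Proposition 2.2, with $J=\Sigma N$ and rank $\lfloor kq^{-33N}\rfloor$. We obtain
$$\varepsilon_k(X_n)\le\big(e^{41\Sigma N}/k\big)^{N/4}\le k^{-N/8}.$$
Since $N\ge\log k/(164\Sigma)$, this proves the theorem. ∎

### 3.3 Corner spectra and Perron–Frobenius vectors

A *corner transfer matrix* of size $n$ is the partition function of $[0,n]^2$, seen as a matrix between two adjacent sides. The two other sides are fixed arbitrarily. It is a submatrix of some $X_n$. Four such matrices around a common vertex give Baxter's density matrix $\rho=U_1U_2U_3U_4$.

Let $\psi_L$ be the left Perron–Frobenius vector of $T_L$, normalized in $\ell^2$. An interval of $n<L$ edges and its complement turn $\psi_L$ into a matrix. The singular values $s_k$ of this matrix are the *Schmidt coefficients* of the interval. Its Rényi entropies are
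$$H_\alpha=\frac1{1-\alpha}\log\sum_ks_k^{2\alpha},$$
with the von Neumann entropy as the limit at $\alpha=1$.

**Corollary 3.2.** *Let $\Sigma$ be admissible at size $n$. The following sequences satisfy (2.1), with absolute constants:*

1. *$s_k(U)/s_1(U)$, for every corner transfer matrix $U$ of size $n$;*
2. *$|\lambda_k(\rho)|/\lambda_1(\rho)$;*
3. *the Schmidt coefficients of an interval of length $n$ in $\psi_L$, for every $L>n$.*

*Moreover, $H_\alpha\le C(1+1/\alpha)\Sigma$ for all $\alpha>0$.*

*Proof.* The first item follows from Theorem 1, (a) and (c).

For the second, conjugate $\rho$ by the positive diagonal matrix that makes its left and right Perron–Frobenius vectors equal. The resulting matrix has operator norm $\lambda_1(\rho)$. By (a) and (c), its normalized singular values satisfy (2.1). Weyl's inequality and Lemma 2.3 transfer this to the eigenvalues.

For the third, write $\psi_L=\lambda(L)^{-n}\psi_LT_L^n$ and isolate the $n\times n$ square below the interval. As a matrix, $\psi_L$ is then $X_nM$ with $M$ non-negative, so (a) and (c) apply.

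The entropy bound follows from (2.2) for $\alpha\le1/2$, and from the monotonicity of $H_\alpha$ for larger $\alpha$. ∎

## 4. Mixing weights and the universal law

### 4.1 From weak mixing to projective diameters

For a finite set $E$ of edges, $\mu_E^\omega$ denotes the law of the variables in $E$ given the values $\omega$ outside $E$.

**Definition 4.1** (weak mixing). The weight $W$ is *weakly mixing* if there are $K,\gamma>0$ with the following property. For all finite sets $F\subset E$ and all $\omega,\omega'$, the marginals of $\mu_E^\omega$ and $\mu_E^{\omega'}$ on $F$ are at total variation distance at most
$$K\sum_{e\in F}e^{-\gamma\,\mathrm{dist}(e,E^c)}.$$

This is the usual condition of [2, 18]. It implies that the Gibbs measure $\mu$ is unique. We write $\mathrm{ov}(P,P')=\sum\min(P,P')$ for the *overlap* of two laws, which is $1$ minus their total variation distance.

**Lemma 4.2** (diameter from overlap). *Let $D$ be the disjoint union of $D'$ and $D''$, and let $\Gamma=\partial D'\cap\partial D''$. View $Z_D(\sigma,\tau)$ as a matrix, with $\sigma$ on $\partial D'\setminus\Gamma$ and $\tau$ on $\partial D''\setminus\Gamma$. If the laws on $\Gamma$ under any two boundary conditions have overlap at least $\delta$, then $\Delta(Z_D)\le2\log(1/\delta)$.*

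*Proof.* The law on $\Gamma$ is $P^{\sigma\tau}(\eta)=Z_{D'}(\sigma,\eta)Z_{D''}(\eta,\tau)/Z_D(\sigma,\tau)$. Therefore
$$\sqrt{\frac{Z_D(\sigma,\tau)Z_D(\sigma',\tau')}{Z_D(\sigma,\tau')Z_D(\sigma',\tau)}}=\frac{\sum_\eta\sqrt{P^{\sigma\tau'}(\eta)P^{\sigma'\tau}(\eta)}}{\sum_\eta\sqrt{P^{\sigma\tau}(\eta)P^{\sigma'\tau'}(\eta)}}.$$
The numerator on the right is at most $1$ and the denominator is at least $\delta$. ∎

**Lemma 4.3** (overlap along a curve). *Let $W$ be weakly mixing. Let $\Gamma=(e_1,e_2,\dots)\subset E$ satisfy $\mathrm{dist}(e_i,e_j)\ge|i-j|/2$. Then the marginals $P,P'$ on $\Gamma$ of $\mu_E^\omega$ and $\mu_E^{\omega'}$ satisfy*
$$-\log\mathrm{ov}(P,P')\le C\Big(1+\sum_{e\in\Gamma}e^{-\gamma\,\mathrm{dist}(e,E^c)}\Big).$$

*Proof.* Put $u_i=Ke^{-\gamma\,\mathrm{dist}(e_i,E^c)}$, and choose $\ell\ge1$ with $K\sum_{j>\ell}e^{-\gamma j/2}\le1/4$.

Divide $\Gamma$ into consecutive blocks. A block consists of $\ell$ edges, called its *gap*, followed by the longest *run* of edges, possibly empty, whose $u_i$ sum to at most $1/4$. The last block may be incomplete. A run together with the first edge of the next block has total weight greater than $1/4$. So there are at most $1+4\sum_iu_i$ blocks.

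Couple the two laws block by block, given agreement on the previous blocks. In each block, treat the run first. Its $j$-th edge is at distance at least $(\ell+j)/2$ from the previous blocks. By weak mixing, the two conditional laws of the run are at distance at most $1/4+1/4$.

Then treat the gap. Any edge takes any value with conditional probability at least $e^{-2b}/q$, so each edge of the gap can be matched with probability at least $e^{-2b}$. Each block thus succeeds with probability at least $e^{-2b\ell}/2$. ∎

### 4.2 A lower bound

We call $W$ *diagonally positive* if the $q^2\times q^2$ matrix
$$G\big((x_W,x_N),(x_S,x_E)\big)=W(x_S,x_N,x_W,x_E)$$
is symmetric and positive definite. Let $\theta_-\le\theta_+$ be its extreme eigenvalues. Let $U_n$ be the corner transfer matrix between the South and West sides, with the value $o$ on the two other sides.

**Proposition 4.4.** *If $W$ is diagonally positive, then $U_n$ is symmetric positive definite, and for $0\le m\le n$,*
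$$\lambda_{q^m}(U_n)\ge(\theta_-/\theta_+)^{m^2}\lambda_1(U_n).$$

*Proof.* Give the edge with midpoint $(x,y)$ the label $x+y+\frac12\in\{1,\dots,2n\}$. The face $[i-1,i]\times[j-1,j]$ then acts as a copy of $G$ on the factors $i+j-1$ and $i+j$ of $(\mathbb R^S)^{\otimes2n}$.

Group the faces according to $i-j$. The matrix of the square, from its South and East sides to its West and North sides, is
$$Y=Y_{n-1}\cdots Y_1Y_0Y_1\cdots Y_{n-1}.$$
Here $Y_t$ is the product of commuting copies of $G$ on the pairs $(u,u+1)$, for $u=t+1,t+3,\dots,2n-1-t$. The matrix $U_n$ is the principal submatrix of $Y$ in which the last $n$ factors are equal to $o$.

Write $Y_t=G_tH_t$, where $G_t$ collects the faces of $[0,m]^2$, that is, the copies with $u\le2m-1-t$. Then $G_t$ acts on the factors up to $2m-t$. For $t'\le t$, the matrix $H_{t'}$ acts only on later factors, so it commutes with $G_t$.

Put $Y^{(t)}=Y_t\cdots Y_0\cdots Y_t$ and $H^{(t)}=H_t\cdots H_0\cdots H_t$. For $t\ge1$ we have $Y_tH^{(t-1)}Y_t=G_t^2H^{(t)}$, a product of commuting positive definite matrices. By induction on $t$, in the order of symmetric matrices,
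$$\theta_-^{\,n_t}H^{(t)}\le Y^{(t)}\le\theta_+^{\,n_t}H^{(t)},$$
where $n_t$ is the number of faces of $[0,m]^2$ with $|i-j|\le t$. Note that $n_{n-1}=m^2$.

The copies of $G$ in $H_t$ have $u\ge\max(t+1,2m+1-t)\ge m+1$. So $H^{(n-1)}$ is the identity on the first $m$ factors. Passing to principal submatrices gives
$$\theta_-^{m^2}\,\mathrm{Id}_{q^m}\otimes U'\le U_n\le\theta_+^{m^2}\,\mathrm{Id}_{q^m}\otimes U'$$
for some positive definite $U'$. The min-max principle concludes the proof. ∎

### 4.3 The universal law

**Theorem 2** (universal law of the corner spectrum). *Let $W$ be weakly mixing. There are $C,c>0$, depending only on $W$, such that*
$$\varepsilon_k(X_n)\le Ce^{-c\log^2k}\qquad\text{for all }n,k\ge1.$$
*The three sequences of Corollary 3.2 obey the same bound. If $W$ is also diagonally positive, then*
$$e^{-C\log^2k}\le\frac{\lambda_k(U_n)}{\lambda_1(U_n)}\le Ce^{-c\log^2k}\qquad\text{for all }n\text{ and all }1\le k\le q^n.$$

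*Proof.* Listed from bottom to top, the edges of a middle curve satisfy the hypothesis of Lemma 4.3. Each value of $r(t)$ concerns at most four of them. By (3.1) and Lemmas 4.2 and 4.3,
$$\Delta(Z_{D_j})\le C\Big(1+\sum_{r\ge1}e^{-\gamma(r/4N-5)}\Big)\le CN.$$
So one number $\Sigma$ is admissible at all sizes. Theorem 1 and Corollary 3.2 give the upper bounds. Proposition 4.4 with $m=\lceil\log_qk\rceil$ gives the lower bound. ∎

The bounds are uniform in $n$, so they pass to any thermodynamic limit of the spectrum.

**Remark 4.5** (Ising and Potts models). Join two edges of $\mathbb Z^2$ by a *bond* when they are consecutive around a face. This gives a rotated square lattice. A nearest-neighbour model on it, with symmetric bond weight $w$, has face weight
$$W=w(x_S,x_E)\,w(x_E,x_N)\,w(x_N,x_W)\,w(x_W,x_S).\tag{4.1}$$
An external field can be absorbed in $w$. The matrix $G$ is $w\otimes w$ multiplied on both sides by the same positive diagonal matrix. Hence $W$ is diagonally positive for every ferromagnetic Ising or Potts model, in any field. With the constant boundary value $o$, we also have $\rho=U_n^4$.

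Weak mixing holds for the Ising model in a non-zero field at every temperature [24], and for Potts models above the critical temperature [2, 6]. The two-sided law therefore holds in all these cases.

## 5. Finite-dimensional ROPE representations

Let $W$ be weakly mixing. The invariant boundary weight of a rectangle $R$ is
$$g_R=\mu(\text{values on }\partial R)/Z_R,$$
and it matters only up to a constant factor. Let $R$ have size $(p,p')$, and read its boundary values $x,z,y,w$ counter-clockwise along the South, East, North and West sides. A *homogeneous ROPErep of dimension $\chi$* is a family of real $\chi\times\chi$ matrices $A_a(\cdot)$ and $U_{ab}$, independent of $R$. It defines the weights
$$\tilde g_R=\operatorname{Tr}\Big(\prod_{i=1}^pA_S(x_i)\,U_{SE}\prod_{i=1}^{p'}A_E(z_i)\,U_{EN}\prod_{i=1}^pA_N(y_i)\,U_{NW}\prod_{i=1}^{p'}A_W(w_i)\,U_{WS}\Big).$$
We write $\operatorname{osc}f=\max f-\min f$.

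**Theorem 3** (finite-dimensional ROPEreps). *Let $W$ be weakly mixing. There are $C,c>0$ such that, for every $\chi$, some homogeneous ROPErep of dimension $\chi$ has the following properties.*

1. *For every rectangle $R$, the weight $\tilde g_R$ is positive and*
$$\operatorname{osc}\log(\tilde g_R/g_R)\le C(p+p')\,e^{-c\log^2\chi}.$$
2. *For $p$ in the multiples of some integer, the vector $\Psi_p(x)=\operatorname{Tr}A_S(x_1)\cdots A_S(x_p)$ is positive, and along these multiples*
$$\limsup_{p\to\infty}\frac1p\max_x\Big|\log\frac{(\Psi_pT_p)(x)}{\Lambda^p\,\Psi_p(x)}\Big|\le Ce^{-c\log^2\chi}.$$

When $T_p$ is symmetric, the second item shows that the variational principle over matrix product states of dimension $\chi$ gives $\log\Lambda$ with error at most $Ce^{-c\log^2\chi}$. This is the principle behind Baxter's approximations [4].

*Proof.* For bounded $\chi$, the ROPErep of dimension one with all entries equal to $1$ is enough, after enlarging $C$. Fix now a large integer $n$. We build a ROPErep of dimension $e^{C\sqrt n}$ with error $e^{-cn}$ per edge. Taking $n$ proportional to $\log^2\chi$ and padding with zeros then proves the theorem.

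**Step 1: an annulus of width $n$.** Let $\mathcal A$ be the rectangular annulus of width $n$ around $R$. Let $g_R^n$ be its partition function with outer boundary value $o$. This is a ROPErep of dimension $q^n$, as in the stability theorem of [25]. Its positive matrices $A^n_a(x)$ are columns of $n$ faces, and its matrices $U^n_{ab}$ are corner transfer matrices of size $n$.

By the Markov property, $g_R$ is a positive combination of the columns of $Z_{\mathcal A}$, seen as a matrix from the inner to the outer boundary. Hence $\operatorname{osc}\log(g_R^n/g_R)\le\Delta(Z_{\mathcal A})$.

Let $\Gamma$ be the rectangular loop at distance $\lfloor n/2\rfloor$ from $R$, and put $u=K|\Gamma|e^{-\gamma(n/2-1)}$. If $u\le1/2$, the laws on $\Gamma$ have overlap at least $1-u$. Otherwise, apply Lemma 4.3 to the four sides of $\Gamma$ in turn, each conditionally on the previous ones. The overlap is then at least $e^{-C(1+u)}\ge e^{-3Cu}$. In both cases Lemma 4.2 gives
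$$\operatorname{osc}\log(g_R^n/g_R)\le Cu\le C(p+p')e^{-cn}.\tag{5.1}$$

**Step 2: compression of a block.** Fix a side. Write $A^n$ for its matrices and $U^n$ for the corner that follows it. Add a letter $\#$ to $S$, and consider the following words of length $2n$.

- A word $\hat x=(x_1,\dots,x_{2n})\in S^{2n}$ has *type* $2n$ and matrix $A^n(x_1)\cdots A^n(x_{2n})$.
- For $0\le r<2n$, a word $\hat x=(x_1,\dots,x_r,\#,\dots,\#)$ has type $r$ and matrix $A^n(x_1)\cdots A^n(x_r)U^n$.

Let $z_r$ be the largest entry of all matrices of type $r$. Let $\mathcal T(i,\hat x,j)$ be the $(i,j)$ entry of the matrix of $\hat x$, divided by the corresponding $z_r$. Set $\mathcal T=0$ on all other words. Two entries of the same type differ by at most $4n$ boundary values. So the non-zero entries of $\mathcal T$ lie in $[e^{-4bn},1]$.

For $0\le t\le2n$, view $\mathcal T$ as a matrix from $(i,\hat x_1,\dots,\hat x_t)$ to $(\hat x_{t+1},\dots,\hat x_{2n},j)$. It is a sum of $2n+1$ non-negative matrices, one for each type $r$. Each of them factors through some $X_n$ or its transpose, with non-negative factors:

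- If $r\ge t$, cut the block after $t$ columns. One of the two pieces has at least $n$ columns, so it contains an $n\times n$ square with the cut as a side.
- If $r<t$, the matrix factors through $U^n$.

By Theorem 2, (a) and (b), the number $\varepsilon_{k'}$ of this matrix is at most $Ce^{-c\log^2k}$, where $k'=(2n+1)k$.

The array $\mathcal T$ has $e^{O(n)}$ entries. By (c) and the tensor train theorem, it is within $e^{Cn-c\log^2k}$ of an array
$$\tilde{\mathcal T}(\cdot,\hat x,\cdot)=G_{\rm in}\,G_1(\hat x_1)\cdots G_{2n}(\hat x_{2n})\,G_{\rm out}$$
with inner dimensions $k'$. Take $\log k$ to be a large multiple of $\sqrt n$. Then
$$|\tilde{\mathcal T}-\mathcal T|\le e^{-n}\,\mathcal T\quad\text{on all non-zero entries of }\mathcal T.\tag{5.2}$$

**Step 3: assembling the blocks.** We use block matrices with $k'\times k'$ blocks, indexed by a phase in $\{0,\dots,2n-1\}$. For each side, the only non-zero blocks are
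$$A(x)_{t-1,t}=G_t(x)\quad(1\le t<2n),\qquad A(x)_{2n-1,0}=z_{2n}\,G_{2n}(x)\,G_{\rm out}G_{\rm in},$$
$$U_{r,0}=z_r\,G_{r+1}(\#)\cdots G_{2n}(\#)\,G_{\rm out}G'_{\rm in}\quad(0\le r<2n),$$
where $G'_{\rm in}$ belongs to the next side. The dimension is $2nk'\le e^{C\sqrt n}$.

Every side starts in phase $0$. Split it into full blocks of length $2n$ and one final block that includes the corner. Then $g_R^n$ is the trace of a product of at most $2(p+p')$ positive matrices $z_r\mathcal T(\cdot,\hat x,\cdot)$. The weight $\tilde g_R$ is the same trace with $\tilde{\mathcal T}$ in place of $\mathcal T$. By (5.2), it is positive and
$$|\log(\tilde g_R/g_R^n)|\le4(p+p')e^{-n}.$$
Together with (5.1), this proves the first item.

**Step 4: the eigenvalue equation.** Let $p$ be a multiple of $2n$, and let $\Phi$ be the row of $T_p^n$ indexed by the constant configuration $o$. Thus $\Phi(x)=\operatorname{Tr}A_S^n(x_1)\cdots A_S^n(x_p)$. Summing over the $2n$ starting phases and using (5.2) gives
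$$|\log(\Psi_p/2n\Phi)|\le pe^{-n}.$$

Cut the cylinder of height $n$ along a vertical line and fix the values on the cut. This changes the projective diameter by $O(n)$. Lemmas 4.2 and 4.3, applied to the middle horizontal line, then give $\Delta(T_p^n)\le C(n+pe^{-cn})$.

The vector $\Phi T_p$ is a positive combination of the rows of $T_p^n$. Hence $\operatorname{osc}\log(\Phi T_p/\Phi)\le\Delta(T_p^n)$. The eigenvalue $\lambda(p)$ lies between the minimum and the maximum of $\Phi T_p/\Phi$. Dividing by $p$ and letting $p\to\infty$ proves the second item. ∎

## 6. Critical and near-critical Potts models

### 6.1 Statement

Let $q\in\{2,3,4\}$ and $S=\mathbb Z/q\mathbb Z$. Consider the weight (4.1) with $w(x,y)=1+v\mathbf 1_{x=y}$, where $v>0$. The critical point is $v=\sqrt q$ [6].

We use the random-cluster representation, with the FKG inequality and the comparison between boundary conditions [14]. Let $B_u$ be the box of radius $u$ in the lattice of bonds. Let $\phi^1_{B}$ be the wired random-cluster measure on $B$, and put
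$$a(u)=-\log\phi^1_{B_{2u}}(B_u\not\leftrightarrow\partial B_{2u}).$$
We need two published facts.

- At $v=\sqrt q$, the crossing estimates of [13] give $\sup_ua(u)<\infty$. By monotonicity, the same bound holds for all $v\le\sqrt q$.
- For $v<\sqrt q$, the probability $\phi^1_{B_u}(0\leftrightarrow\partial B_u)$ decays exponentially in $u$ [6, 12].

For $v<\sqrt q$, there is therefore a finite $\xi\ge2$ such that $a(u)\le e^{-u/\xi}$ for all $u\ge\xi$. Let $\xi(v)$ be any such number; it plays the role of a correlation length. Put $\xi(\sqrt q)=\infty$, and $\xi(v)=\xi(q/v)$ for $v>\sqrt q$.

**Theorem 4** (Potts models at all temperatures). *There is an absolute constant $C_0$ such that the following holds for $n\ge2$, with $\Sigma=C_0\log\min(n,\xi(v))$.*

1. *If $v\le\sqrt q$, then $\Sigma$ is admissible at size $n$. In particular, Theorem 1 and Corollary 3.2 apply at the critical point with $\Sigma=C_0\log n$.*
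2. *For every $v>0$ and $L>n$, the Schmidt coefficients of an interval of length $n$ in $\psi_L$ satisfy (2.1). For all $\alpha>0$,*
$$H_\alpha\le C\Big(1+\frac1\alpha\Big)\log\min(n,\xi(v)).$$
3. *For every $v>0$ and $0<\varepsilon<1$, the vector $\psi_L$ is within $\ell^2$ distance $\varepsilon$ of a matrix product state of dimension at most*
$$L^C\exp\big(C\sqrt{\log L\,\log(1/\varepsilon)}\big).$$

The dependence on $\alpha$, $n$ and $\xi$ in the second item is the one predicted in [10]. By the third item, a dimension polynomial in $L$ gives any inverse polynomial accuracy, even at criticality.

### 6.2 Diameters from disconnection probabilities

**Lemma 6.1.** *In the setting of Lemma 4.2, let $\phi$ be the wired random-cluster measure on the bonds of $D$. Then*
$$\Delta(Z_D)\le-4\log\phi(\Gamma\not\leftrightarrow\partial D).$$

*Proof.* Expanding the bond weights gives $Z_D(\sigma,\tau)=\mathrm{const}\cdot\phi(\mathcal C_{\sigma\tau})$. Here $\mathcal C_{\sigma\tau}$ is the event that no open path joins two boundary sites with different spins.

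Put $\partial'=\partial D'\setminus\Gamma$. Define two decreasing events, using only the bonds of $D'$:

- $\mathcal C'_\sigma$: no open path joins two sites of $\partial'$ with different spins;
- $\mathcal G'$: no open path joins $\Gamma$ to $\partial'$.

Let $\phi'$ be the random-cluster measure on the bonds of $D'$, wired on $\partial'$ and free on $\Gamma$. Put $f'(\sigma)=\phi'(\mathcal C'_\sigma)$. Define $\mathcal C''_\tau$, $\mathcal G''$ and $f''(\tau)$ in the same way in $D''$.

Given the bonds of $D''$, the law of the bonds of $D'$ dominates $\phi'$, and symmetrically. Hence
$$\phi(\mathcal C_{\sigma\tau})\le\phi(\mathcal C'_\sigma\cap\mathcal C''_\tau)\le f'(\sigma)f''(\tau).$$

For the converse, reveal the bonds of $D''$ and the open cluster $\mathcal K$ of $\Gamma$ in $D'$. On $\mathcal G'$, the event $\mathcal C'_\sigma$ depends only on the unrevealed bonds. These have the law $\phi'$ conditioned on all bonds touching $\mathcal K$ being closed. By the FKG inequality, $\phi(\mathcal C'_\sigma\cap\mathcal G')\ge\phi(\mathcal G')f'(\sigma)$. The same holds in $D''$.

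Since $\mathcal C_{\sigma\tau}\supset\mathcal C'_\sigma\cap\mathcal G'\cap\mathcal C''_\tau\cap\mathcal G''$, another use of FKG gives
$$\phi(\mathcal C_{\sigma\tau})\ge\phi(\mathcal G')\phi(\mathcal G'')f'(\sigma)f''(\tau).$$
Both $\mathcal G'$ and $\mathcal G''$ contain the event $\{\Gamma\not\leftrightarrow\partial D\}$. The factors $f'$ and $f''$ cancel in a cross-ratio, and the claim follows. ∎

### 6.3 Proof of Theorem 4

**First item.** Let $\Gamma$ be the middle curve of a crescent $D$. The rows with $r(t)<64N$ contain $O(N)$ edges of $\Gamma$. Require all the bonds touching these edges to be closed. Each bond is closed with conditional probability at least $1/(1+v)\ge1/3$.

For $j\ge6$, consider the rows with $2^jN\le r(t)<2^{j+1}N$, and put $u=2^{j-4}$. This part of $\Gamma$ is covered by $O(N)$ translates of $B_u$ centred on it. By (3.1), the corresponding translates of $B_{2u}$ lie inside $D$. Require each small box to be disconnected from the boundary of its large box. By comparison with the wired boundary condition, each such event has probability at least $e^{-a(u)}$.

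All these events are decreasing, and together they disconnect $\Gamma$ from $\partial D$. By FKG and Lemma 6.1,
$$\Delta(Z_D)\le CN\Big(1+\sum_{2^j\le n}a(2^j)\Big)\le CN\log\min(n,\xi).$$

**Second item.** For $v\le\sqrt q$, this is Corollary 3.2. For $v>\sqrt q$ we use Kramers–Wannier duality in operator form, as in [1]. With indices modulo $L$ and $\omega=e^{2\pi\mathrm i/q}$, put
$$V_v(\sigma,\tau)=\prod_iw(\sigma_i,\tau_{i-1})\,w(\sigma_i,\tau_i),\qquad\mathcal D(\nu,\sigma)=\prod_i\omega^{\sigma_i(\nu_i-\nu_{i-1})}.$$
Then $T_L=V_vV_v^{\mathsf T}$. The matrix $V_v^{\mathsf T}$ is $V_v$ times a cyclic shift, which commutes with $V_v$. So $\psi_L$ is also the Perron–Frobenius vector of $V_v$.

The Fourier transform of $x\mapsto1+v\mathbf 1_{x=0}$ is $x\mapsto v(1+(q/v)\mathbf 1_{x=0})$. Inserting it and summing over each intermediate spin gives
$$\mathcal DV_v=(v^2/q)^L\,V_{q/v}\,\mathcal D.$$
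Moreover, $\mathcal D^*\mathcal D=\mathcal D\mathcal D^*=q^{L+1}\Pi$, where $\Pi$ projects on the vectors invariant under a global shift of the colours. Both Perron–Frobenius vectors lie in the range of $\Pi$. The contraction $q^{-(L+1)/2}\mathcal D$ therefore maps the one at $q/v$ to the one at $v$, up to a phase.

Only two of the factors $\omega^{\pm\sigma_i\nu_j}$ of $\mathcal D$ couple an interval to its complement. So $\mathcal D$ multiplies Schmidt ranks by at most $q^2$. Consequently
$$s_{q^2k+1}(v)^2\le\sum_{j>k}s_j(q/v)^2\le s_k(q/v)\sum_js_j(q/v).$$
By Lemma 2.3, the bound (2.1) passes from $q/v$ to $v$, and the entropy bound follows.

**Third item.** By the second item and Lemma 2.3, at each of the $L-1$ cuts of $(x_1,\dots,x_L)$,
$$\sum_{j>\chi}s_j^2\le\exp\Big(C\log L-\frac{c\log^2\chi}{\log L}\Big).$$
The tensor train theorem concludes the proof. ∎

## 7. Conclusion and perspectives

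### 7.1 A brief summary

One number $\Sigma$, which measures the influence across thin wedges, controls the whole spectrum of a corner element. It is bounded under weak mixing, and at most logarithmic for critical Potts models with $q\le4$. The first case gives the law (1.1) and finite-dimensional ROPEreps with error $\exp(-c\log^2\chi)$ per edge. The second gives logarithmic bounds on entanglement and matrix product states of polynomial dimension.

### 7.2 Open questions

*The iteration.* Theorem 3 shows that accurate matrices of small dimension exist. It does not show that the particular iteration of [19] converges to them.

*Constants.* The constants in the two bounds of Theorem 2 do not match. At criticality we prove only upper bounds, and we do not identify the central charge.

*Other phases.* Ordered phases are reached here only for Potts models, through duality. Weights with zeros, such as those of the six-vertex model, are not covered.
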